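\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\triangleright}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\w}{\omega}

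\begin{document}

\title{The reduced Gray 3-groupoid of a smooth manifold and the kernel of 3-dimensional holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faria Martins and Picken showed that a 3-connection with values in a Lie 2-crossed module has a holonomy functor on the thin Gray 3-groupoid $\cS_3(M)$. We find the smallest quotient of $\cS_3(M)$ on which this remains true, for every manifold $M$. Its 1-cells are paths up to tree-like equivalence. Its 2-cells are curves of 1-cells, again up to tree-like equivalence. Its 3-cells are determined by their boundary, their volume integrals and their Hopf integrals. The quotient is proper whenever $\dim M\geq 3$. The proof gives a formula for an arbitrary 3-dimensional holonomy. We use the result to describe the 3-spheres on which all Wilson observables are trivial.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} {\it 53C29 (primary); 18N20, 53C08, 55Q25 (secondary)}

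\section*{Introduction}

Let $M$ be a smooth manifold and $\cH=(L\xrightarrow{\de}E\xrightarrow{\pa}G)$ a 2-crossed module of Lie groups. A 3-connection is a triple of forms $\w\in\cA^1(M,\fg)$, $m\in\cA^2(M,\fe)$, $\theta\in\cA^3(M,\fl)$ such that $\pa m$ is the curvature of $\w$ and $\de\theta$ is the covariant derivative of $m$. Extending the 2-dimensional theory of \cite{BS,SW}, Faria Martins and Picken \cite{FMP} integrated every 3-connection to a strict Gray functor $\cS_3(M)\to\cC(\cH)$. The cells of $\cS_3(M)$ are smooth cubes modulo homotopies of low rank, which in dimension two must also be \emph{laminated}. Their theorem thus gives a sufficient condition for two cubes to have the same holonomy. The aim of this article is to replace it by a necessary and sufficient one.

For paths the answer is known. By work of Chen \cite{Ch}, Hambly and Lyons \cite{HL} and Tlas \cite{Tl}, two paths have the same holonomy for all connections exactly when the loop they form factors through a tree. Kapranov \cite{Ka} posed the analogous problem for surface holonomy based on a crossed module, and Bischoff and Lee \cite{BL} solved it for piecewise linear surfaces in a vector space. In that setting holonomy does not see how a surface is swept out by paths. A 2-crossed module does see this, and it can also have non-trivial holonomy on a 3-cube of rank two. The gauge transformations of 3-connections are studied in \cite{Wa,Ga}, but to our knowledge the kernel of their holonomy has not been determined, even in $\R^n$.

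Our first main result (Theorem \ref{main}) determines it for every manifold, and for all smooth cubes. Let $\cR_1(M)$ be the set of tree-like equivalence classes of paths.
\begin{itemize}
\item Two 2-paths have the same holonomy for all 3-connections if and only if the curves they trace in $\cR_1(M)$ are tree-like equivalent.
\item Two good 3-paths have the same holonomy for all 3-connections if and only if their boundary 2-paths are equivalent in this sense, and they give the same integrals to 3-forms and the same Hopf integrals to closed 2-forms. Here forms may have coefficients in a trivial vector bundle with a flat connection.
\end{itemize}
The equivalence classes form a Gray 3-groupoid $\cR_3(M)$. The theorem of \cite{FMP} therefore holds with $\cR_3(M)$ in place of $\cS_3(M)$, and it fails for every further quotient with the same objects. The projection $\cS_3(M)\to\cR_3(M)$ is never injective if $\dim M\geq3$.

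Our second main result (Theorem \ref{formula}) is used to prove the first. It says that the holonomy of any 3-connection on a 3-path $J$ from $\G_0$ to $\G_1$ has the form
$$l_J=\lambda(\G_0)^{-1}\lambda(\G_1)\exp\Big(\int_{\tilde J}\xi-\sum_jH_J(a_j)z_j\Big).$$
Here $\xi$ and the $a_j$ are forms on the universal cover, $H_J$ is the Hopf integral, the exponential is central in $L$, and $\lambda(\G)$ depends only on the class of $\G$. The idea of passing to an abelian gauge is not new. Gastel \cite{Ga} does this for 3-connections on a ball, and Bischoff and Lee \cite{BL} use it to split the surface signature into a boundary part and an abelian part. On a general manifold the 2-form cannot be gauged away, and this is the origin of the Hopf integrals. The main analytic work is to control $\lambda$ without having a homotopy between equivalent 2-paths. We do this by an approximation argument based on a vanishing property of closed currents.

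As an application, we show that a 3-sphere in a closed simply connected manifold has trivial Wilson observables precisely when some multiple of it can be contracted with arbitrarily small 4-volume. As in \cite{FMP}, Lie groups are finite dimensional and connections are given by global forms. Non-trivial 3-bundles are not considered.

\tableofcontents

\section{2-crossed modules and their holonomy}

Throughout, $M$ is a connected manifold, embedded as a closed submanifold of some $\R^d$. We put $I=[0,1]$ and $D^n=I^n$. Bilinear maps are extended to vector valued forms using the wedge product; for instance $\{\alpha\otimes u,\beta\otimes v\}=(\alpha\wedge\beta)\otimes\{u,v\}$.

\subsection{Lie 2-crossed modules}

We use the conventions of \cite{Co,FMP}. A Lie 2-crossed module $\cH$ consists of a complex $L\xrightarrow{\de}E\xrightarrow{\pa}G$ of Lie groups, smooth actions $\tr$ of $G$ on $L$ and $E$ by automorphisms, and a smooth map $\{,\}\colon E\times E\to L$. The three maps are $G$-equivariant and, with $\langle e,f\rangle=efe^{-1}(\pa e\tr f^{-1})$,
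\begin{gather*}
\de\{e,f\}=\langle e,f\rangle,\qquad \{\de l,\de k\}=lkl^{-1}k^{-1},\qquad \{\de l,e\}\{e,\de l\}=l(\pa e\tr l^{-1}),\\
\{ef,g\}=\{e,fgf^{-1}\}\,\pa e\tr\{f,g\},\\
\{e,fg\}=\{e,f\}\{e,g\}\{\langle e,g\rangle^{-1},\pa e\tr f\}.
\end{gather*}
The action $e\tr'l=l\{\de l^{-1},e\}$ makes $\de\colon L\to E$ a crossed module. The group $\ker\de$ is central in $L$, and both $E$ and $\pa E$ act trivially on it. We denote its Lie algebra by $\fz$.

Differentiation gives a $\fg$-equivariant bilinear map $\{,\}\colon\fe\times\fe\to\fl$. For $u,v,w\in\fe$ and $x\in\fl$ we have
\begin{align}
\de\{u,v\}&=\langle u,v\rangle=[u,v]-\pa u\tr v,\label{a1}\\
\{[u,v],w\}&=\pa u\tr\{v,w\}+\{u,[v,w]\}-\pa v\tr\{u,w\}-\{v,[u,w]\}\nonumber\\
&=\{\pa u\tr v-\pa v\tr u,w\}+\{u,\langle v,w\rangle\}-\{v,\langle u,w\rangle\},\label{a2}\\
\{u,[v,w]\}&=\{\langle u,v\rangle,w\}-\{\langle u,w\rangle,v\},\label{a3}\\
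v\tr'x&=-\{\de x,v\}=\pa v\tr x+\{v,\de x\}.\label{a4}
\end{align}

\begin{Example}\label{ex}
We shall need three kinds of 2-crossed module. Let $W$ be a finite dimensional real vector space.
\begin{enumerate}
\item[(a)] A pre-crossed module is a homomorphism $\pa\colon E\to G$ which is equivariant for an action of $G$ on $E$ by automorphisms. It gives the 2-crossed module $\ker\pa\to E\to G$, with $\{e,f\}=\langle e,f\rangle$.
\item[(b)] $W\to1\to\GL(W)$.
\item[(c)] $\mathrm{Sym}^2W\to W\to\GL(W)$, with trivial boundary maps and $\{v,w\}=vw$.
\end{enumerate}
\end{Example}

\subsection{The thin Gray 3-groupoid}

An \emph{$n$-path} is a smooth map $D^n\to M$ which, near each face, does not depend on the normal coordinate, and which is constant on each of the faces $t=0$ and $t=1$. Here the coordinates are $t,s,x,\dots$, in this order. We write a 2-path $\G$ as a family of 1-paths $\g_s$, and a 3-path $J$ as a family of 2-paths $\G_x$. A 3-path is \emph{good} if its faces $s=0$ and $s=1$ do not depend on $x$.

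The Gray 3-groupoid $\cS_3(M)$ of \cite{FMP} has the points of $M$ as objects. Its cells, called tracks, are as follows.
\begin{enumerate}
\item 1-paths, modulo homotopies of rank at most one.
\item 2-paths, modulo laminated rank-2 homotopies. These are 3-paths $J$ of rank at most two, and of rank at most one on the faces $s=0,1$, with the following property. For almost every $(s,x)$, one of $\pa_tJ\wedge\pa_sJ$, $\pa_tJ\wedge\pa_xJ$ and $a\pa_sJ+b\pa_xJ$ (for some constants $a,b\neq0$) vanishes for all $t$.
\item Good 3-paths, modulo homotopies of rank at most three through good 3-paths, whose boundaries are homotopies of the two preceding kinds.
\end{enumerate}
The operations $\natural_1,\natural_2,\natural_3$ come from concatenation in the directions $t,s,x$, with a connecting homotopy inserted when necessary.

\subsection{The holonomy of a 3-connection}

A \emph{3-connection} $(\w,m,\theta)$ with values in $\cH$ satisfies
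$$\pa m=\Omega=d\w+\tfrac12[\w,\w],\qquad \de\theta=dm+\w\tr m.$$
Its 3-curvature is the $\fz$-valued form $\Theta=d\theta+\w\tr\theta+\{m,m\}$. A smooth map $h\colon M\to G$ transforms it into the 3-connection $(h\w h^{-1}-dh\,h^{-1},h\tr m,h\tr\theta)$.

Consider a 3-connection on a product $I\times U$. Let $g$ solve $\pa_tg=g\,\w(\pa_t)$, with $g=1$ at $t=0$. For a form $\alpha$, let $\alpha_t$ be the restriction of $g\tr\iota_{\pa_t}\alpha$ to $\{t\}\times U$, where $G$ acts trivially on real forms. Define forms on $U$ by
\begin{equation}\label{AB}
A=\int_0^1m_t\,dt,\qquad B=-\int_0^1\theta_t\,dt+\int_{t<t'}\{m_t,m_{t'}\}\,dt\,dt'.
\end{equation}
We apply this to the pull-back of a 3-connection on $M$ along an $n$-path. For a 1-path put $g_\g=g(1)$. For a 2-path and a good 3-path put $e_\G=e(1)$ and $l_J=l(1)$, where
\begin{equation}\label{ode}
\pa_se=e\,A(\pa_s),\qquad \pa_xl=l\int_0^1e\tr'B(\pa_s,\pa_x)\,ds,
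\end{equation}
with $e=1$ at $s=0$ and $l=1$ at $x=0$. A gauge transformation equal to $1$ at the starting point does not change $A$, $B$, $e_\G$ or $l_J$.

The Gray 3-groupoid $\cC(\cH)$ has one object, and its sets of cells are $G$, $G\times E$ and $G\times E\times L$.

\begin{Theorem}[Faria Martins--Picken \cite{FMP}]\label{fmp}
The assignments $\g\mapsto g_\g$, $\G\mapsto(g_{\g_0},e_\G)$ and $J\mapsto(g_{\g_0},e_{\G_0},l_J)$ define a strict Gray functor $\cS_3(M)\to\cC(\cH)$. In particular $g_{\g_1}=\pa(e_\G)^{-1}g_{\g_0}$ and $e_{\G_1}=\de(l_J)^{-1}e_{\G_0}$.
\end{Theorem}

We call two 1-paths, 2-paths or good 3-paths \emph{indistinguishable} if they start at the same point and have the same image under this functor, for every $\cH$ and every 3-connection.

\section{Reduced tracks}

\subsection{Reduced 1-tracks (tree-like equivalence)}

A map $c$ from $I$ to a set is \emph{tree-like} if it is constant on the fibres of a continuous map $\phi\colon I\to T$, where $T$ is a real tree and $\phi(0)=\phi(1)$. We then say that $c$ is tree-like via $\phi$. No topology on the target of $c$ is needed.

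\begin{Theorem}[\cite{HL,BGLY}]\label{hl}
Let $c=(c_j)$ be a finite or countable family of smooth real functions on $I$. Then $c$ is tree-like if and only if all the iterated integrals
$$\int_{t_1<\dots<t_k}dc_{j_1}(t_1)\cdots dc_{j_k}(t_k),\qquad k\geq1,$$
vanish.
\end{Theorem}

The countable case is \cite[Theorem 1.1]{BGLY}, applied with the Hilbert tensor norms to the Lipschitz path $(\epsilon_jc_j)$ in $\ell^2$, for rapidly decreasing $\epsilon_j>0$. The family of iterated integrals is the \emph{signature} of $c$.

Two 1-paths are \emph{equivalent}, written $\g\sim\g'$, if they have the same end point and $\g$ followed by the reverse of $\g'$ is tree-like. Since the signature is multiplicative, this holds exactly when they have the same starting point and the same signature in $\R^d$. The classes $[\g]$ are the \emph{reduced 1-tracks}. They form a groupoid $\cR_1(M)$.

Let $p\colon\tilde M\to M$ be the universal cover. Above each $*\in M$ choose a point $\tilde *$, and lift $n$-paths so that they start there. A continuous tree-like loop factors continuously through the compact tree $\phi(I)$, so its lift is tree-like. Thus equivalent paths have equivalent lifts.

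The next fact is standard in the theory of signatures. We include a short proof.

\begin{Lemma}\label{driven}
Let $X_1,\dots,X_k$ be smooth vector fields on a manifold. For smooth $c\colon I\to\R^k$ consider the equation $\dot z=\sum_iX_i(z)\dot c_i$.
\begin{enumerate}
\item If $c$ is tree-like via $\phi$, so is every solution defined on $I$.
\item If solutions always exist on $I$, then equivalent 1-paths $c,c'$ give equivalent solutions $z,z'$, whenever $z(0)=z'(0)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $\phi(a)=\phi(b)$ then $c|_{[a,b]}$ is tree-like. For the first statement it is thus enough to prove $z(1)=z(0)$. After embedding and cutting off, we may suppose that the $X_i$ are compactly supported fields on $\R^n$. By continuous dependence we may then replace them by their convolutions with a Gaussian, which are bounded and real analytic. Let $z_u$ solve $\dot z_u=u\sum X_i(z_u)\dot c_i$, with $z_u(0)=z(0)$. Then $z_u(1)$ is real analytic in $u\in\R$. By Picard iteration, its Taylor coefficients of positive order at $u=0$ are linear combinations of iterated integrals of $c$. These vanish, so $z_u(1)=z(0)$ for all $u$.

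For the second statement, solve the equation along $c$ followed by the reverse of $c'$. The solution is a tree-like loop, and by uniqueness its second half is the reverse of $z'$.
\end{proof}

We may include $c$ among the unknowns. In particular, let $g(t)$ and $g'(t)$ be the parallel transports of a Lie algebra valued 1-form along $\g$ and $\g'$. Then
\begin{equation}\label{lift}
\g\sim\g'\quad\text{implies}\quad(\g,g)\sim(\g',g').
\end{equation}

\subsection{Reduced 2-tracks}

\begin{Definition}\label{d2}
Two 2-paths are \emph{equivalent}, written $\G\sim\G'$, if $[\g_1]=[\g'_1]$ and the curve $s\mapsto[\g_s]$, followed by the reverse of $s\mapsto[\g'_s]$, is tree-like in the set $\cR_1(M)$.
\end{Definition}

We shall see in \ref{s2} that this is an equivalence relation. Its classes are the \emph{reduced 2-tracks}. Again, equivalent 2-paths have equivalent lifts to $\tilde M$.

\subsection{Reduced 3-tracks}

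Let $\varpi$ be a flat $\mathfrak{gl}(W)$-valued 1-form on $M$, and let $\Psi\colon\tilde M\to\GL(W)$ satisfy $\Psi^{-1}d\Psi=p^*\varpi$. Given $\alpha\in\cA^k(M,W)$ and $\ell\in W^*$, we call the real form
\begin{equation}\label{tw}
\ell(\Psi\,p^*\alpha)\in\cA^k(\tilde M)
\end{equation}
a \emph{twisted $k$-form}. It is a \emph{twisted $k$-cocycle} if the data can be chosen so that $d\alpha+\varpi\wedge\alpha=0$. Both classes are vector spaces, stable under deck transformations.

If $M$ is simply connected, these are all forms and all closed forms. If $M$ is compact, they are the forms, and the closed forms, whose deck translates span a finite dimensional space. (The complexification of a flat bundle is then torsion in reduced K-theory, so some multiple of it is a trivial bundle.)

Let $a$ be a closed 2-form on $\tilde M$ and $J$ a good 3-path. The form $\tilde J^*a$ has a unique primitive $\alpha$ which vanishes on $\pa_t$ and on the face $t=0$, namely $\alpha=\int_0^ta_\tau\,d\tau$. The \emph{Hopf integral} of $a$ over $J$ is
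\begin{equation}\label{hopf}
H_J(a)=\int_{D^3}\alpha\wedge d\alpha=-\int_{D^2}\int_{t<t'}a_t\wedge a_{t'}\,dt\,dt'.
\end{equation}

\begin{Definition}\label{d3}
Two good 3-paths are \emph{equivalent}, written $J\sim J'$, if:
\begin{enumerate}
\item $\G_0\sim\G'_0$ and $\G_1\sim\G_1'$;
\item $\int_{\tilde J}\xi=\int_{\tilde J'}\xi$ for every twisted 3-form $\xi$;
\item $H_J(a)=H_{J'}(a)$ for every twisted 2-cocycle $a$.
\end{enumerate}
The classes are the \emph{reduced 3-tracks}.
\end{Definition}

\subsection{Reduced tracks versus thin tracks}\label{sproper}

Fix a smooth $\kappa\colon I\to I$ which is $0$ near $0$, is $1$ near $1$, and has $\kappa'>0$ wherever $0<\kappa<1$.

\begin{Proposition}\label{proper}
If $\dim M\geq3$, there are equivalent 2-paths in $M$ which are not laminated rank-2 homotopic.
\end{Proposition}
\begin{proof}
First let $M=\R^3$. Take a Cantor set $X\subset(0,1)$ of positive measure. Divide its gaps into two families, each accumulating at every point of $X$. Let $\psi,\psi'\geq0$ be smooth functions, positive exactly on the gaps of the first and of the second family respectively. The four functions
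$$f_1=0,\qquad f_2=\psi,\qquad f_3=\psi+\psi',\qquad f_4=\psi'$$
have distinct germs at each point of $X$. With $v=\kappa(t)$ and $w=\kappa(s)$, put
$$\g^i_s(t)=\big(v,\ v(1-v)w,\ v(1-v)f_i(w)\big),\qquad \g_s=\g_s^1\,\overline{\g_s^2}\,\g_s^3\,\overline{\g_s^4},$$
where a bar denotes reversal. At each $w$ one of $\psi,\psi'$ vanishes, so every $\g_s$ is tree-like. Hence the 2-path $\G=(\g_s)$ is equivalent to the identity 2-path of $\g_0$.

Suppose that $J$ is a laminated rank-2 homotopy between them. It has rank at most two, and rank at most one on all faces other than $x=0$. Let $\pi\colon\R^3\to\R^2$ forget the last coordinate. The points $(v,v(1-v)w)$ with $0<v<1$ and $w\in X$ form a set of positive measure. By Sard's theorem one of them, say $q$, is a regular value of $\pi J$ and is not attained on those five faces. Then $(\pi J)^{-1}(q)$ is a compact 1-manifold with four boundary points, one on each of the four sheets of $\G$.

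Near each point of this 1-manifold, $J$ and $\pi J$ both have rank two. So the last coordinate of $J$ is locally $F\circ\pi J$, for a unique germ $F$ at $q$, and this germ is locally constant along the 1-manifold. Following an arc, we find that two of the sheets are graphs of the same germ at $q$. This contradicts the choice of the $f_i$.

For general $M$, place $\G$ in a 3-dimensional slice of a chart, and compose a supposed homotopy with a smooth map $M\to\R^3$ which is the identity on the image of $\G$.
\end{proof}

\begin{Example}
Distinct 3-tracks with the same boundary can also be equivalent. Let $\dim M\geq4$, and let $\pi_1(M)$ be finitely generated but not residually finite. By Malcev's theorem some essential loop $\g$ is trivial in every linear representation, so its deck transformation fixes all twisted forms. Let $J$ parametrise a small embedded 3-sphere based at $\g(0)$. Then $J\sim\g\,\natural_1J\,\natural_1\overline\g$. Their lifts have disjoint images and so define different currents in $\tilde M$. By Stokes' theorem they are different 3-tracks.
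\end{Example}

\section{The kernel of three-dimensional holonomy}

In this section we prove:

\begin{Theorem}\label{main}
Let $M$ be a connected smooth manifold.
\begin{enumerate}
\item Two 1-paths, 2-paths or good 3-paths are indistinguishable if and only if they are equivalent.
\item The reduced 1-, 2- and 3-tracks form a Gray 3-groupoid $\cR_3(M)$, for which the projection $\cS_3(M)\to\cR_3(M)$ is a strict Gray functor.
\item The holonomy of every 3-connection, with values in any Lie 2-crossed module $\cH$, is a strict Gray functor $\cR_3(M)\to\cC(\cH)$. Any two distinct cells with the same dimension and starting point are separated by one of these functors.
\item If $\dim M\geq3$, the projection is not injective on 2-cells.
\end{enumerate}
\end{Theorem}

\subsection{One-dimensional holonomy}\label{s1}

This case is known. Equivalent 1-paths are indistinguishable by (\ref{lift}). Conversely, let $U_N(W)$ be the group $1+\bigoplus_{1\leq k\leq N}W^{\otimes k}$ in the truncated tensor algebra of $W$. For a path $y$ in $W$, the solution of $\dot g=g\dot y$, $g(0)=1$, ends at the signature of $y$ up to length $N$. So for $G=U_N(\R^d)$ and $\w=dx|_M$, the holonomy $g_\g$ is the truncated signature of $\g$. This $\w$ is part of the 3-connection $(\w,\Omega,0)$ with values in $1\to G\to G$. Thus indistinguishable 1-paths are equivalent.

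\subsection{Two-dimensional holonomy}\label{s2}

\subsubsection{An approximation theorem}

Let $\G$ and $\G'$ be 2-paths with the same starting point. Regard them together as one family of 1-paths $\g_s$, indexed by $S=I\sqcup I$. Let $\cF$ be the algebra of smooth functions $f\colon S\to\R$ such that $f(s)=f(s')$ whenever $\g_s\sim\g_{s'}$. Let $\cW$ be the uniform closure of the linear span of the functions $f\dot h$, with $f,h\in\cF$. It is an $\cF$-module.

Call a smooth map $Y\colon I\times S\to\R^n$ \emph{admissible} if the $y_s=Y(\cdot,s)$ are 1-paths with a common starting point, and $y_s\sim y_{s'}$ whenever $\g_s\sim\g_{s'}$. By (\ref{lift}), the paths $\g_s$ together with their parallel transports in any Lie group $K$ form an admissible map. Here we embed $M\times K$ as a closed submanifold of $\R^n$.

\begin{Proposition}\label{approx}
If $Y$ is admissible and $\beta$ is a 2-form on $\R^n$, then the function
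$$s\mapsto\mu_s(\beta)=\int_0^1\beta(\pa_tY,\pa_sY)\,dt$$
belongs to $\cW$.
\end{Proposition}
\begin{proof}
We localise, as in the Stone--Weierstrass theorem for modules. Fix $s_0\in S$, and let $\Phi$ be the compact set of all $s$ such that $f(s)=f(s_0)$ for every $f\in\cF$. For a 1-form $\alpha$ on $\R^n$,
$$\mu_s(d\alpha)=\alpha\big(\pa_sY(1,s)\big)-\frac{d}{ds}\int_{y_s}\alpha .$$
By (\ref{lift}), the function $\int_{y_s}\alpha$ belongs to $\cF$. So do the coordinates of $Y(1,s)$, which is therefore equal to a fixed point $q$ on $\Phi$. Let $\alpha_q\colon\R^n\to\R$ be the value of $\alpha$ at $q$. We get
\begin{equation}\label{closed}
\mu_s(d\alpha)=\dot f_\alpha(s)\ \text{ for } s\in\Phi,\qquad f_\alpha(s)=\alpha_q(Y(1,s))-\int_{y_s}\alpha,\quad f_\alpha\in\cF.
\end{equation}

If $s$ is a non-isolated point of $\Phi$, then $\dot f(s)=0$ for all $f\in\cF$. By (\ref{closed}), $\mu_s$ is then a closed 2-current of finite mass, carried by a curve. It vanishes by Lemma \ref{currents} of the Appendix.

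Now let $\nu$ be a finite signed measure on $\Phi$ which annihilates $\dot f$ for every $f\in\cF$. By (\ref{closed}) the 2-current $\int\mu_s\,d\nu(s)$ is closed. Only the isolated points of $\Phi$ contribute to it, so it is carried by countably many curves. By Lemma \ref{currents} it vanishes too. Hence $\nu$ annihilates $s\mapsto\mu_s(\beta)$.

Let $\epsilon>0$. By the Hahn--Banach theorem there is $h\in\cF$ with $|\mu_s(\beta)-\dot h(s)|<\epsilon$ on $\Phi$, and therefore on an open set $U\supset\Phi$. As $S\setminus U$ is compact, some finite sum $\sum_i(f_i-f_i(s_0))^2$, with $f_i\in\cF$, is bounded away from zero on it. Composing this sum with a bump function gives a non-negative $\chi\in\cF$ which is positive at $s_0$ and zero outside $U$.

Choose finitely many such pairs $(\chi_j,h_j)$ with $\sum\chi_j>0$ on $S$. Then $\sum_j(\chi_j/\sum_i\chi_i)\,\dot h_j$ belongs to $\cW$, and it differs from $\mu_s(\beta)$ by less than $\epsilon$ everywhere.
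\end{proof}

\begin{Lemma}\label{null}
Suppose that $\G\sim\G'$. Let $K$ be a Lie group, and let $b\colon S\to\mathfrak k$ have components in $\cW$. Then the solutions of $\dot k=kb$, $k(0)=1$, on the two intervals of $S$ have the same final value.
\end{Lemma}
\begin{proof}
The final values are continuous in $b$ for the uniform norm. So we may assume that $b=\sum_jf_j\dot h_jX_j$, with $f_j,h_j\in\cF$ and $X_j\in\mathfrak k$. The tuple $(f_j,h_j)_j$ is a function of $[\g_s]$. By Definition \ref{d2}, its restrictions to the two intervals are equivalent 1-paths in Euclidean space. Apply Lemma \ref{driven}.
\end{proof}

\subsubsection{The kernel on 2-paths}

\begin{Theorem}\label{two}
Two 2-paths are indistinguishable if and only if they are equivalent.
\end{Theorem}
\begin{proof}
Let $\G\sim\G'$, so that $\g_0\sim\g_0'$. Apply Proposition \ref{approx} to the admissible map $(\g_s(t),g(t,s))$ and to the components of the 2-form $g\tr m$ on $M\times G$. It shows that $A(\pa_s)$ has components in $\cW$. Lemma \ref{null} gives $e_\G=e_{\G'}$.

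Conversely, let $\G$ and $\G'$ be indistinguishable. By Theorem \ref{fmp} and \ref{s1}, $\g_0\sim\g_0'$ and $\g_1\sim\g_1'$. Take $G=U_N(\R^d)$ and $\w$ as in \ref{s1}, and define a 1-path in $\fg$ by
$$y(s)=\int_0^s\int_0^1\Omega_t(\pa_s)\,dt\,ds.$$
Define $y'$ in the same way from $\G'$. The usual formula for the variation of parallel transport reads
\begin{equation}\label{var}
\frac{d}{ds}\,g_{\g_s}^{-1}=g_{\g_s}^{-1}\,\dot y(s).
\end{equation}

Let $E=G\times U_k(\fg)$. The group $G$ acts on the first factor by conjugation, and on the second through the adjoint representation. The first projection $E\to G$ is a pre-crossed module. Put $m=(\Omega,\Omega)$, where the second copy of $\Omega$ takes values in the tensors of degree one. By the Bianchi identity, $(\w,m,0)$ is a 3-connection for Example \ref{ex}(a). The second component of $e_\G$ is the signature of $y$ up to length $k$. Since $k$ is arbitrary, $y\sim y'$.

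By (\ref{var}) and Lemma \ref{driven}, the paths $s\mapsto g_{\g_s}$ and $s\mapsto g_{\g'_s}$ in $G$ are equivalent. Consider the loop formed by the full signatures of the $\g_s$, followed by those of the $\g_s'$ in reverse order. It has countably many smooth coordinates. Since $N$ is arbitrary, all their iterated integrals vanish, and the loop is tree-like by Theorem \ref{hl}. The signature of $\g_s$ determines $[\g_s]$, so $\G\sim\G'$.
\end{proof}

\subsection{Three-dimensional holonomy}

\begin{Theorem}\label{formula}
Let $(\w,m,\theta)$ be a 3-connection on $M$, and let $*\in M$. There exist
\begin{itemize}
\item a $\fz$-valued 3-form $\xi$ on $\tilde M$, whose components are twisted forms,
\item twisted 2-cocycles $a_1,\dots,a_r$ and elements $z_1,\dots,z_r\in\fz$,
\item an $L$-valued function $\lambda$ on the reduced 2-tracks starting at $*$,
\end{itemize}
such that, for every good 3-path $J$ starting at $*$,
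\begin{equation}\label{eformula}
l_J=\lambda(\G_0)^{-1}\lambda(\G_1)\exp\Big(\int_{\tilde J}\xi-\sum_{j=1}^rH_J(a_j)z_j\Big).
\end{equation}
\end{Theorem}

We shall deform the 3-connection on $\tilde M$ to one of the form $(0,n,0)$, and follow the holonomy during the deformation.

\subsubsection{A Stokes formula on the cube}

Call $(A,B)$ a \emph{2-connection} if $A$ is an $\fe$-valued 1-form, $B$ is an $\fl$-valued 2-form, and $dA+\frac12[A,A]=\de B$. Its curvature $C=dB+A\tr'B$ is $\fz$-valued.

\begin{Lemma}\label{cube}
Let $(A,B)$ be a 2-connection on the cube with coordinates $(s,x,u)$. Suppose that its restrictions to the faces $s=0,1$ are pulled back from the $u$-axis. For each $u$, define $e$ and $l_u=l(1)$ by (\ref{ode}). Let $k(u)\in E$ and $\Lambda_x(u)\in L$ solve
$$\pa_uk=k\,A(\pa_u)|_{s=0},\qquad \pa_u\Lambda_x=\Lambda_x\Big(k\tr'\int_0^1e\tr'B(\pa_s,\pa_u)\,ds\Big),$$
with value $1$ at $u=0$. Then
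$$k(1)\tr'l_1=\Lambda_0(1)^{-1}\,l_0\,\Lambda_1(1)\,\exp\int_{D^3}C.$$
\end{Lemma}
\begin{proof}
Apply Example \ref{ex}(a) to the crossed module $L\to E$. The resulting 2-crossed module has trivial Peiffer lifting, and $(A,B,C)$ is a 3-connection for it. The gauge transformation $k(u)$ makes $A$ vanish on $s=0$. Now use the first identity of Lemma \ref{trans} of the Appendix, with $s$ as first coordinate. It says that the 1-form
$$b=k\tr'\int_0^1e\tr'\iota_{\pa_s}B\,ds$$
on the $(x,u)$-square has curvature $-\int_0^1\iota_{\pa_s}C\,ds$. This curvature is central, so the holonomy of $b$ around the square is $\exp(-\int C)$. Computed edge by edge, it is $l_0\,\Lambda_1(1)\,(k(1)\tr'l_1)^{-1}\Lambda_0(1)^{-1}$.
\end{proof}

\subsubsection{A lemma on representative functions}

A \emph{representative function} on a Lie group is a matrix coefficient of a finite dimensional real representation. Such functions form an algebra, stable under left invariant vector fields. The next lemma, in the spirit of \cite{Ho,HM}, is what lets us treat an arbitrary fundamental group.

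\begin{Lemma}\label{section}
Let $\pi\colon\hat G\to Q$ be a surjective homomorphism of connected, simply connected Lie groups. It has a smooth section $\sigma$, with $\sigma(1)=1$, such that the entries of $\rho\circ\sigma$ are representative functions on $Q$, for every finite dimensional representation $\rho$ of $\hat G$.
\end{Lemma}
\begin{proof}
Let $\fg$ and $\mathfrak q$ be the Lie algebras. The ideal $\fn=[\fg,\mathrm{rad}\,\fg]$ acts nilpotently in every finite dimensional representation of $\fg$. Let $\bar\fn$ be its image in $\mathfrak q$. Then $\mathfrak q/\bar\fn$ is reductive. So there is a surjection $Q\to Q_0\times\R^k$, with $Q_0$ semisimple and simply connected, whose kernel is the simply connected nilpotent group $\exp\bar\fn$.

The factor $Q_0$ lifts homomorphically to $\hat G$, by Levi's theorem, and so does each factor $\R$. This gives homomorphisms $\sigma_0,\dots,\sigma_k\colon Q\to\hat G$ whose pointwise product $\sigma'$ satisfies
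$$\nu(q)=\pi(\sigma'(q))^{-1}q\in\exp\bar\fn.$$
For every $\rho$, the entries of $\rho(\sigma')$ and of its inverse are representative.

By Ado's theorem, $Q$ has a representation $\tau$ with injective differential. The matrix $\tau(\nu)$ is unipotent and has representative entries. Its logarithm is a polynomial in it, so the coordinates of $\log\nu$ are representative. Choose a linear section $j\colon\bar\fn\to\fn$, and put $\sigma=\sigma'\exp(j\log\nu)$. This is a section of $\pi$. It has the required property because $\rho(\exp X)$ is polynomial in $X\in\fn$.
\end{proof}

Taking $\rho$ with injective differential, and also its dual, we see that $d\sigma\,\sigma^{-1}$ has representative coefficients in a left invariant coframe of $Q$.

\subsubsection{Deforming the connection}\label{sdef}

Let $\hat G$ and $Q$ be the simply connected groups with Lie algebras $\fg$ and $\fg/\pa\fe$, and take $\sigma$ as in Lemma \ref{section}. The image $\bar\w$ of $\w$ in $\fg/\pa\fe$ is flat. Let $f\colon\tilde M\to Q$ solve $f^{-1}df=p^*\bar\w$, with $f(\tilde*)=1$. Pull the 3-connection back to $\tilde M$, and apply the gauge transformation $\sigma\circ f$, projected to $G$. This does not change $l_J$. We keep the notation $(\w,m,\theta)$ for the result.

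Now $\w$ takes values in $\pa\fe$. Using a linear section of $\fe\to\pa\fe$, write $\w=\pa\varphi$. Choose a decomposition $\ker\pa=V\oplus\de\fl$ in $\fe$. For an $\fe$-valued 1-form $\psi$ put $F_\psi=d\psi+\frac12[\psi,\psi]$. Since $\pa F_\varphi=\Omega=\pa m$, we have
$$m=F_\varphi+n+n',\qquad n\in\cA^2(\tilde M,V),\quad n'\in\cA^2(\tilde M,\de\fl).$$
By (\ref{a1}), modulo $\de\fl$ we have $\pa v\tr w\equiv[v,w]$, and $[v,w]\equiv0$ if $\pa w=0$. Together with the Bianchi identity this gives
\begin{equation}\label{mod}
(d+\pa\psi\,\tr)(F_\psi+\eta)\equiv d\eta\pmod{\de\fl}
\end{equation}
for every $\psi$ and every $\ker\pa$-valued 2-form $\eta$. Applied to $m$, this shows that $dn$ takes values in $V\cap\de\fl$. Hence $dn=0$.

Let $\varsigma\colon\de\fl\to\fl$ be a linear section of $\de$. On $\tilde M\times I$, with last coordinate $u$, put
$$\hat\w=u\w,\qquad\hat m=F_{u\varphi}+n+un',\qquad\hat\theta=\varsigma(d\hat m+\hat\w\tr\hat m)+u(\theta-\varsigma\de\theta).$$
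By (\ref{mod}) the last formula makes sense, and the triple is a 3-connection. It restricts to $(0,n,0)$ at $u=0$, and to $(\w,m,\theta)$ at $u=1$. Let $\hat\Theta$ be its 3-curvature, and define
$$\xi(X,Y,Z)=\int_0^1\hat\Theta(X,Y,Z,\pa_u)\,du.$$

\begin{Lemma}\label{twisted}
The components of $\xi$ are twisted forms, and those of $n$ are twisted cocycles.
\end{Lemma}
\begin{proof}
For any $q\in Q$ we can repeat the construction with $qf$ in place of $f$, keeping all other choices. Consider the families of forms $\sum_i\phi_i(qf)\,p^*\alpha_i$, where the $\phi_i$ are representative functions, the $\alpha_i$ are forms on $M$, and neither depends on $q$. This class is stable under sums, products and $d$. By Lemma \ref{section} it contains the components of the gauge transformed connection. The forms on $\tilde M\times I$ are polynomial in $u$, so the class also contains the components of $n$ and $\xi$.

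Each such family can be written as $\ell(\rho(qf)\,p^*\alpha)$, for a representation $\rho$ of $Q$ on some $W$. For $q=1$ this is a form (\ref{tw}), with $\Psi=\rho(f)$. Dividing $W$ by the largest subrepresentation contained in $\ker\ell$, we may assume that the functionals $\ell\rho(q)$ span $W^*$. A component of $n$ is closed for every $q$. In that case, therefore, $d(\Psi\,p^*\alpha)=0$, which is the cocycle condition.
\end{proof}

\subsubsection{Proof of Theorem \ref{formula}}

\emph{Step 1: from $(\w,m,\theta)$ to $(0,n,0)$.} Pull back $(\hat\w,\hat m,\hat\theta)$ along $\tilde J\times\mathrm{id}\colon D^3\times I\to\tilde M\times I$. As $\hat\w(\pa_u)=0$, all three forms vanish on the faces $t=0,1$. By Lemma \ref{trans}, (\ref{AB}) defines a 2-connection on the $(s,x,u)$-cube. Since $\pa\fe$ acts trivially on $\fz$, its curvature has integral $\int_{\tilde J}\xi$. Since $J$ is good, Lemma \ref{cube} applies and gives
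\begin{equation}\label{step1}
k\tr'l_J=\Lambda(\G_0)^{-1}\,l_J^0\,\Lambda(\G_1)\exp\int_{\tilde J}\xi .
\end{equation}
Here $l^0_J$ is the holonomy of $(0,n,0)$, $k=k(1)$ and $\Lambda(\G_x)=\Lambda_x(1)$.

We claim that $k$ and $\Lambda(\G)$ depend only on the reduced 2-track of $\G=\G_x$. Fix $u$. Let $g$ be the parallel transport of $u\w$ along $\tilde\g_s$, and put
$$v(t)=g\tr\hat m(\pa_t,\pa_s),\qquad w(t)=\int_0^tg\tr\hat m(\pa_t,\pa_u)\,dt.$$
Then $A(\pa_s)=\int_0^1v(t)\,dt$, $A(\pa_u)=w(1)$, and
$$B(\pa_s,\pa_u)=\int_0^1\Big(-g\tr\hat\theta(\pa_t,\pa_s,\pa_u)+\{v(t),w(1)-w(t)\}-\{w(t),v(t)\}\Big)dt.$$
The pair $(w,g)$ is the parallel transport of a 1-form on $\tilde M$ in the group $\fe\rtimes G$, where $\fe$ is regarded as a vector group. So $w(1)$ depends only on $[\g_s]$, and $k$ depends only on $[\g_0]$.

Now let $\G\sim\G'$, and use \ref{s2} on $\tilde M$. The map $(\tilde\g_s,w,g)$ is admissible, and $w(1)$ has components in $\cF$. By Proposition \ref{approx}, both $A(\pa_s)$ and $B(\pa_s,\pa_u)$ have components in $\cW$. Apply Lemma \ref{null} to the group $\fl\rtimes E$, with $\fl$ a vector group. It shows that $\int_0^1e\tr'B(\pa_s,\pa_u)\,ds$ is the same for $\G$ and $\G'$. This holds for every $u$, so $\Lambda(\G)=\Lambda(\G')$.

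\emph{Step 2: the holonomy of $(0,n,0)$.} On $V$, split the Peiffer lifting into its symmetric and antisymmetric parts $\{,\}_+$ and $\{,\}_-$. By (\ref{a1}), $\de\{v,w\}_-=[v,w]$ and $\{v,w\}_+\in\fz$. By polarisation we can write
$$\{v,w\}_+=\sum_j\ell_j(v)\ell_j(w)z_j,\qquad\ell_j\in V^*,\ z_j\in\fz.$$
Put $a_j=\ell_j(n)$.

The constant forms $A_V(v)=v$ and $B_V(v,w)=\{v,w\}_-$ are a 2-connection on the manifold $V$. We check that it is flat. For $v_1,v_2,v_3\in V$, let $P$ and $P'$ be the cyclic sums of $\{[v_1,v_2],v_3\}$ and of $\{v_1,[v_2,v_3]\}$. Then (\ref{a2}) gives $P=2P'$ and (\ref{a3}) gives $P'=2P$, so $P=0$. By (\ref{a4}), the curvature evaluated on $(v_1,v_2,v_3)$ is $-P$.

Let $(A,B)$ be the forms (\ref{AB}) of $(0,n,0)$ on the $(s,x)$-square. As $n$ is closed, so is $A$. Also $A$ vanishes on the edges $s=0,1$. Thus $A=dy$, where
$$y(s,x)=\int_0^sA(\pa_s)\,ds\in V$$
is constant on each of these edges. By antisymmetry, $\int_{t<t'}\{n_t,n_{t'}\}_-=y^*B_V$. Hence
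$$A=y^*A_V,\qquad B=y^*B_V+\int_{t<t'}\{n_t,n_{t'}\}_+\,dt\,dt'.$$
The last term is central and fixed by $E$. By (\ref{hopf}), it contributes the factor $\exp(-\sum H_J(a_j)z_j)$ to $l_J^0$.

The remaining factor is the holonomy of $y^*(A_V,B_V)$. Apply Lemma \ref{cube} to the pull-back of $(A_V,B_V)$ along $(s,x,u)\mapsto u\,y(s,x)$. In that lemma we now have $k=1$, $l_0=1$ and $C=0$. Writing $\Lambda'$ for its boundary terms, we obtain
\begin{equation}\label{step2}
l_J^0=\Lambda'(\G_0)^{-1}\Lambda'(\G_1)\exp\Big(-\sum_jH_J(a_j)z_j\Big).
\end{equation}

Let $\G\sim\G'$, with corresponding paths $y,y'$ in $V$. Proposition \ref{approx} and Lemma \ref{null}, for the groups $U_N(V)$, show that $y\sim y'$. For the pull-back just used, $A(\pa_s)=u\,\pa_sy$ and $B(\pa_s,\pa_u)=u\{\pa_sy,y\}_-$. So $\int_0^1e\tr'B(\pa_s,\pa_u)\,ds$ is a component of the parallel transport along $y$ of a 1-form on $V$, in the group $\fl\rtimes E$. By (\ref{lift}), $\Lambda'(\G)=\Lambda'(\G')$.

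\emph{Step 3.} The element $k$ in (\ref{step1}) is the same for $\G_0$ and $\G_1$, and it fixes $\ker\de$. Put $\lambda(\G)=k^{-1}\tr'(\Lambda'(\G)\Lambda(\G))$. Then (\ref{step1}) and (\ref{step2}) give (\ref{eformula}). With Lemma \ref{twisted}, this proves the theorem. \qed

\subsubsection{The kernel on 3-paths}

\begin{Theorem}\label{three}
Two good 3-paths are indistinguishable if and only if they are equivalent.
\end{Theorem}
\begin{proof}
Equivalent 3-paths are indistinguishable by Theorems \ref{two} and \ref{formula}. Conversely, let $J$ and $J'$ be indistinguishable. Theorems \ref{fmp} and \ref{two} give the first condition of Definition \ref{d3}.

Take a form (\ref{tw}). Changing $\ell$, we may assume $\Psi(\tilde*)=1$, so that $\Psi$ is the parallel transport of $\varpi$. If it is a twisted 3-form $\xi$, then $(\varpi,0,\alpha)$ is a 3-connection for Example \ref{ex}(b), and $\ell(l_J)=-\int_{\tilde J}\xi$. If it is a twisted 2-cocycle $a$, then $(\varpi,\alpha,0)$ is a 3-connection for Example \ref{ex}(c). By (\ref{hopf}), the functional $vw\mapsto\ell(v)\ell(w)$ sends $l_J$ to $-H_J(a)$. This gives the other two conditions.
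\end{proof}

For simply connected manifolds the criterion is simpler.

\begin{Corollary}\label{sc}
Let $M$ be simply connected. Suppose that $J$ and $J'$ have equivalent boundary 2-paths and define the same 3-current. Then $H_J-H_{J'}$ descends to a quadratic form on $H^2(M,\R)$, and $J,J'$ are indistinguishable if and only if this form is zero. In particular, if $H^2(M,\R)=0$, a reduced 3-track is determined by its boundary and its current.
\end{Corollary}
\begin{proof}
Let $a'=a+d\beta$, and pull all forms back along $J$. Put $w=\int_0^t\beta(\pa_t)\,dt$. If $\alpha$ is the primitive of $a$ used in (\ref{hopf}), that of $a'$ is $\alpha+\beta-dw$. Stokes' theorem gives
$$H_J(a')-H_J(a)=\int_J\beta\wedge(2a+d\beta)-\int_{\pa D^3}(\alpha\wedge\beta+wa').$$
Only the faces $x=0,1$ contribute to the last integral. On each of them, up to orientation, it is the integral over $s$ of
$$\int_0^1\big(w(t)\,a'-(w(1)-w(t))\,a\big)(\pa_t,\pa_s)\,dt.$$
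By Proposition \ref{approx} and Lemma \ref{null}, this contribution depends only on the reduced 2-track of the face. So $H_J(a')-H_J(a)=H_{J'}(a')-H_{J'}(a)$. Now apply Theorem \ref{three}.
\end{proof}

\subsection{Compositions and the end of the proof of Theorem \ref{main}}

By Proposition \ref{proper}, cells whose reduced boundaries match need not be composable in $\cS_3(M)$. We must therefore join equivalent boundaries by cells of trivial holonomy.

\subsubsection{A deformation of the path space}

Let $\Pi_z\colon\R^d\to T_zM$ be the orthogonal projection. Given a 1-path $\g$ and $u\in I$, let $D_u\g$ be the solution in $M$ of
$$\dot z=u\,\Pi_z\dot\g,\qquad z(0)=\g(0).$$
Solutions of this equation have bounded speed, so they exist on $I$. They depend smoothly on $u$ and on parameters. We have $D_1\g=\g$, while $D_0\g$ is constant.

Let $\g^u$ be $D_u\g$ followed by the path $t\mapsto(D_{u+(1-u)\kappa(t)}\g)(1)$, with $\kappa$ as in \ref{sproper}. It has the same end points as $\g$, and $\g^1$ is $\g$ followed by a constant path. If $\g$ is constant, so is $\g^u$. Lemma \ref{driven} shows that
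\begin{equation}\label{collapse}
\g\sim\g'\quad\text{implies}\quad\g^u\sim\g'^u\ \text{ for all }u,\quad\text{and}\quad\g^0=\g'^0.
\end{equation}
Below we reparametrise deformations by $\kappa$, so that they are $n$-paths. Call a cell of $\cS_3(M)$ \emph{invisible} if every holonomy functor sends it to an identity.

\begin{Lemma}\label{join1}
Equivalent 1-paths are joined by an invisible 2-track.
\end{Lemma}
\begin{proof}
By (\ref{collapse}), the 2-paths $\Sigma=(\g^u)_u$ and $\Sigma'=(\g'^u)_u$ begin at the same 1-path and trace the same curve in $\cR_1(M)$. By Theorem \ref{two}, $\Sigma^{-1}\natural_2\Sigma'$ is invisible.
\end{proof}

\begin{Lemma}\label{join2}
Equivalent 2-paths with the same source and target 1-tracks are joined by an invisible 3-track.
\end{Lemma}
\begin{proof}
Let $\g$ be the source of $\G$ and $\G'$. It suffices to join $(\G\natural_2\G'^{-1})\natural_1\g^{-1}$ to the identity by an invisible 3-track, since we can then undo these operations. Attaching rank-1 homotopies, we may thus suppose that $\G(\pa D^2)=*$ and that $\G'$ is constant. Then $s\mapsto[\g_s]$ is tree-like, via some $\phi$.

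First deform $\G$ through the 2-paths $\G^u=(\g_s^u)_s$, with $u$ going from $1$ to $0$. The 2-path $\G^1$ represents the same 2-track as $\G$. By (\ref{collapse}), each curve $s\mapsto[\g_s^u]$ is tree-like via $\phi$, and so is each loop $s\mapsto\G^0(t,s)$ in $M$. Next apply $D_v$ to all these loops, with $v$ going from $1$ to $0$. By Lemma \ref{driven} they remain tree-like via $\phi$. The two deformations together give a good 3-path $J$ ending at the constant 2-path. Every slice $\G_x$ of $J$ has constant boundary and is equivalent to the constant 2-path.

By Theorem \ref{formula}, it remains to show that all volume integrals and Hopf integrals of $J$ vanish. We use Lemma \ref{sweep} of the Appendix twice, with $\tilde M$ embedded in Euclidean space.

By Proposition \ref{approx} and Lemma \ref{null}, each $\tilde\G_x$ defines the zero 2-current. Hence $\tilde J_*[D^2\times[0,x]]=0$ for all $x$. In particular the volume integrals vanish.

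Now let $N=\{t\leq t'\}\times I\subset D^3$, and define
$$F\colon N\times I\to\tilde M\times\tilde M,\qquad F(t,t',s,x)=\big(\tilde J(t,s,x),\tilde J(t',s,x)\big).$$
Test the 3-current $F_*[N\times\{x\}]$ on a product $\beta_1\times\beta_2$ of forms on $\tilde M$. The result is zero unless one factor is a 1-form $\eta$ and the other is a 2-form $\beta$. In that case, with $w=\int_0^t\eta(\pa_t\tilde\G_x)\,dt$, it is up to sign one of
$$\int_{D^2}w(t,s)\,\tilde\G_x^*\beta,\qquad\int_{D^2}\big(w(1,s)-w(t,s)\big)\,\tilde\G_x^*\beta.$$
Both vanish, by Proposition \ref{approx} and Lemma \ref{null}. Products span a dense subspace of forms, so $F_*[N\times\{x\}]=0$.

On the faces $s=0,1$ the map $F$ is constant. On the faces $t=t'$, $t=0$ and $t'=1$ it is $\tilde J$ followed by a smooth map. Thus $F_*[\pa N\times[0,x]]=0$. We conclude that $F_*[N\times I]=0$. By (\ref{hopf}), the value of this current on $a\times a$ is $\pm H_J(a)$.
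\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

Statement 1 is contained in \ref{s1} and Theorems \ref{two} and \ref{three}.

Let $\mathcal P$ be the product of the pair groupoid of $M$ with one copy of $\cC(\cH)$ for each isomorphism class of pairs consisting of a Lie 2-crossed module and a 3-connection. Theorem \ref{fmp} gives a strict Gray functor $\cS_3(M)\to\mathcal P$, which is bijective on objects. By statement 1, the cells of its image are the reduced tracks. We show that this image is a Gray subgroupoid.

It is closed under boundaries, identities and inverses. It is closed under $\natural_1$ and under the formation of interchange cells, since these operations only require objects to match.

Suppose that the images of cells $a$ and $b$ are composable for $\natural_2$. Lemma \ref{join1} gives an invisible 2-track $\Sigma$ for which $a\,\natural_2\Sigma\,\natural_2b$ is defined. This cell maps to the composite.

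Suppose that the images of 3-cells $a$ and $b$ are composable for $\natural_3$. Composing $b$ on both sides with invisible 2-tracks, we may assume that $a$ and $b$ have the same boundary 1-tracks. Lemma \ref{join2} then gives an invisible 3-track $J$ for which $a\,\natural_3J\,\natural_3b$ is defined. This cell maps to the composite.

This proves statement 2. Projecting onto the factors of $\mathcal P$ gives statement 3. Statement 4 is Proposition \ref{proper}. \qed

\section{An application: spheres with trivial Wilson observables}

Let $J$ be a 3-path with $J(\pa D^3)=*$. We regard it as a smooth map $S^3\to M$, and call $l_J\in\ker\de$ its Wilson observable, as is done in \cite{FMP} for embedded spheres.

Let $a$ be a closed 2-form on $\tilde M$. Then $\tilde J^*a$ has a primitive $\beta$ supported inside the cube, which differs from the primitive in (\ref{hopf}) by an exact form. So $H_J(a)=\int_{S^3}\beta\wedge d\beta$ is Whitehead's integral for the Hopf invariant \cite{W1}. Theorem \ref{formula} now evaluates every Wilson observable:
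$$l_J=\exp\Big(\int_{\tilde J}\xi-\sum_jH_J(a_j)z_j\Big).$$
Write $kJ$ for the composite $J\natural_3\cdots\natural_3J$ of $k$ copies of $J$. Volumes of maps are counted with multiplicity.

\begin{Theorem}\label{wilson}
Let $M$ be a closed, simply connected Riemannian manifold. The following are equivalent.
\begin{enumerate}
\item $l_J=1$ for every 3-connection.
\item For some $k\geq1$, the map $kJ$ has Lipschitz extensions $B^4\to M$ of arbitrarily small 4-volume.
\end{enumerate}
If $\pi_2(M)$ is torsion free, one can take $k=1$.
\end{Theorem}

We use two known results. The first is part of Sullivan's description of real homotopy groups \cite{Su}. If $U$ is a simply connected manifold with the homotopy type of a finite complex, then every homomorphism $\pi_3(U)\to\R$ has the form $[J]\mapsto\int_J\xi+\sum_i\pm H_J(a_i)$, with $\xi$ a 3-form and the $a_i$ closed 2-forms. The second is White's theorem \cite{Wh}. For $M$ as above and a Lipschitz map $F\colon B^4\to M$, the infimum of the volumes of Lipschitz maps homotopic to $F$ relative to the boundary equals the infimum of the masses of the integral currents homologous to $F_*[B^4]$.

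\begin{proof}
If $F$ extends $kJ$, then $k\int_J\xi=\int_Fd\xi$ and $kH_J(a)=\int_Fa\wedge a$. Both are bounded by a constant times the volume of $F$. So the second condition forces these integrals to vanish, which gives the first.

Assume the first condition. By Theorem \ref{three}, $J$ defines the zero current and all its Hopf integrals vanish. Triangulate $M$ so that $J$ misses the dual skeleton of codimension four, and let $U$ be the complement of that skeleton. Then $U$ has the homotopy type of the 3-skeleton. In particular it is simply connected, $H^2(U,\R)=H^2(M,\R)$ and $H_4(U,\mathbb Z)=0$.

Near the image of $J$, every 3-form on $U$ agrees with a form on $M$, and every closed 2-form on $U$ agrees with a closed form on $M$. By Sullivan's theorem, $[J]$ has some finite order $k$ in $\pi_3(U)$. If $\pi_2(M)$ is torsion free, then $U$ is homotopy equivalent to a wedge of 2-spheres and 3-spheres. In that case $\pi_3(U)$ is free abelian and $k=1$.

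Let $F\colon B^4\to U$ be a smooth extension of $kJ$. The current $F_*[B^4]$ has zero boundary, and it bounds because $H_4(U,\mathbb Z)=0$. White's theorem gives the second condition.
\end{proof}

\begin{Example}
The multiple is needed in general. For $M=SU(3)/SO(3)$ we have $\pi_2(M)=\mathbb Z/2$ and $H_3(M,\mathbb Z)=H_4(M,\mathbb Z)=0$. By Whitehead's exact sequence \cite{W2}, $\pi_3(M)=\mathbb Z/4$ is generated by a map $J\colon S^3\to S^2\to M$. This map has rank at most two, and $H^2(M,\R)=0$. By Corollary \ref{sc} all its Wilson observables are trivial, although it is not null-homotopic.
\end{Example}

\section{Appendix: iterated integrals and currents}

\subsection{Curvature in the path space}

The following identities are those of \cite[Section 3]{FMP}. The sign of $\{m,m\}$ in our $\Theta$ is the one in \cite{Wa,Ga}, and is opposite to the one printed in the arXiv version of \cite{FMP}. We therefore give a direct proof.

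\begin{Lemma}\label{trans}
Let $(\w,m,\theta)$ be a 3-connection on $I\times U$. Suppose that $\w$ restricts to zero on $\{0\}\times U$, and that $m$ and $\theta$ restrict to zero on $\{0,1\}\times U$. Then the forms (\ref{AB}) satisfy
$$dA+\tfrac12[A,A]=\de B,\qquad dB+A\tr'B=\int_0^1\Theta_t\,dt.$$
\end{Lemma}
\begin{proof}
After the gauge transformation $g$ we may assume $\w(\pa_t)=0$. Write $m=dt\wedge m_t+\bar m$ and $\theta=dt\wedge\theta_t+\bar\theta$. Let $A$ and $B$ now denote the integrals (\ref{AB}) taken up to time $t$. With a dot for $\pa_t$, we have $\dot A=m_t$ and $\dot B=-\theta_t+\{A,m_t\}$.

The equation $\pa m=\Omega$ gives $\dot\w=\pa m_t$, so $\w=\pa A$. Let $d$ be the differential of $U$, and put $D=d+\pa A\,\tr$. Then
$$\de\theta_t=\dot{\bar m}-Dm_t,\qquad\Theta_t=\dot{\bar\theta}-D\theta_t+\{m_t,\bar m\}+\{\bar m,m_t\}.$$
Put $F=dA+\frac12[A,A]$. By (\ref{a1}),
$$\dot F=Dm_t+\langle A,m_t\rangle=\dot{\bar m}+\de\dot B.$$
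Hence $F=\bar m+\de B$. At $t=1$ this is the first identity.

Put $R=DB+\{A,F\}+\bar\theta$. It vanishes at $t=0$, and by (\ref{a4}) it equals $dB+A\tr'B$ at $t=1$. We have
$$\dot R=D\dot B+\pa m_t\tr B+\{m_t,F\}+\{A,\dot F\}+\dot{\bar\theta}.$$
Here $D\dot B=-D\theta_t+\{DA,m_t\}-\{A,Dm_t\}$, and $\pa m_t\tr B=-\{m_t,\de B\}-\{\de B,m_t\}$ by (\ref{a4}). Substituting,
$$\dot R=\Theta_t+\{DA-F,m_t\}+\{A,\langle A,m_t\rangle\}.$$
Finally $DA-F=\pa A\tr A-\frac12[A,A]$, so the last two terms cancel by (\ref{a2}).
\end{proof}

\subsection{Closed currents on small sets}

The next lemma is a special case of a standard property of normal currents \cite[Section 4.1]{Fe}.

\begin{Lemma}\label{currents}
Let $\mu$ be a compactly supported $(k+1)$-current in $\R^n$ whose coefficients are finite measures. Suppose that $\mu(d\alpha)=0$ for every $k$-form $\alpha$, and that these measures are concentrated on a countable union of smooth images of compact $k$-manifolds with corners. Then $\mu=0$.
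\end{Lemma}
\begin{proof}
Let $\pi=(x_1,\dots,x_{k+1})$ be any $k+1$ of the coordinates, and let $f$ be a smooth function on $\R^n$. Define a measure on $\R^{k+1}$ by
$$\nu(\psi)=\mu\big(f\,\psi(\pi)\,dx_1\wedge\dots\wedge dx_{k+1}\big).$$
Let $\eta_i$ be the product of the $dx_j$ with $j\neq i$. Since $\mu$ is closed, $\nu(\pa_i\psi)=\pm\mu(\psi(\pi)\,df\wedge\eta_i)$. So the distributional derivatives of $\nu$ are finite measures. Hence $\nu$ is a function of bounded variation, and in particular it is absolutely continuous. It is also concentrated on a Lebesgue null set, so $\nu=0$. Taking $\psi=1$, and varying $f$ and $\pi$, we get $\mu=0$.
\end{proof}

\begin{Lemma}\label{sweep}
Let $N$ be a compact oriented $k$-manifold with corners, and let $F\colon N\times I\to\R^n$ be smooth. Suppose that the currents $F_*[N\times\{x\}]$ and $F_*[\pa N\times[0,x]]$ vanish for every $x$. Then $F_*[N\times[0,x]]$ vanishes for every $x$.
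\end{Lemma}
\begin{proof}
By Stokes' theorem the currents $F_*[N\times[0,x]]$ are closed. So is their derivative in $x$, which is $\beta\mapsto\pm\int_{N\times\{x\}}\iota_{\pa_x}F^*\beta$. Its coefficients are finite measures concentrated on $F(N\times\{x\})$. It vanishes by Lemma \ref{currents}.
\end{proof}

\end{document}
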